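# Implosion for the Blackstock equation of nonlinear acoustics with nonlocal-in-time dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dissipation of fractional type does not prevent finite-time blow-up in the three-dimensional Blackstock equation. The result holds for every positive nonlinearity parameter $B/A$ and for all Abel and Mittag-Leffler kernels whose singularity at zero is weaker than an explicit power. We construct smooth, compactly supported data for which the equation never degenerates, yet pressure and velocity become unbounded at one point in a self-similar way. The proof rests on a sequence of smooth self-similar solutions of the inviscid equation. We obtain these without numerical input, by showing that a separatrix of the profile equation is a Pick function.

## 1. Introduction

Blackstock's equation [2] is one of the basic models of finite-amplitude sound. With a heat flux of Gurtin–Pipkin type, it takes the form studied by Kaltenbacher, Meliani, and Nikolić [13]:
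$$
\psi_{tt}-c^2(1-2k\psi_t)\Delta\psi-\mathfrak K*\Delta\psi_t+2\ell\,\nabla\psi\cdot\nabla\psi_t=0. \tag{1.1}
$$
Here $\psi$ is the velocity potential, $\psi_t$ is proportional to the pressure, and the memory kernel $\mathfrak K$ behaves like $t^{\alpha-1}$ near zero. We work in $\mathbb R^3$ with $k\ell>0$ and set
$$
a=\frac{\ell}{kc^2}>0 .
$$
The physical values $\ell=1$ and $2kc^2=B/A$ give $a=2A/B$.

The theory in [13] is local in time. It leaves open whether a smooth solution can cease to exist while $1-2k\psi_t$ stays bounded away from zero. For $\alpha<1$ the damping term dominates $c^2\Delta\psi$ at high frequencies, so one might expect that it cannot. We show that it can.

### State of the art

Local well-posedness and singular limits for (1.1) and related models are treated in [12, 13], and a first-order formulation in [15]. Global solutions are known for small data: see [9, 20] for the strongly damped Blackstock equation, [3] for Kuznetsov-type equations, and [17] for a fractionally damped Jordan–Moore–Gibson–Thompson equation. Nikolić and Winkler [21] proved $L^\infty$ blow-up for the Jordan–Moore–Gibson–Thompson equation in Westervelt form. We are not aware of a blow-up result for (1.1) with an Abel kernel, of any order.

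The closest work concerns compressible fluids. Merle, Raphaël, Rodnianski, and Szeftel [18, 19] constructed smooth imploding Euler flows and transferred them to the Navier–Stokes equations. Their profiles require the nonvanishing of a constant that is checked numerically. Buckmaster, Cao-Labora, and Gómez-Serrano [4] obtained a profile for every adiabatic exponent, and a sequence of profiles for $\gamma=7/5$, with computer assistance. See [5, 7] for recent developments and [14] for the underlying saddle-node mechanism.

Our overall plan comes from [18, 19, 4]: cross the sonic point smoothly, treat the dissipation as a perturbation, and remove finitely many unstable modes by Brouwer's theorem. Spatial weights in the top-order energy appear in [6]. Since (1.1) has a different inviscid part and has memory, these results do not apply to it.

### Main results

Let
$$
r_*=\sqrt{a^2+2a+3}-a\in(1,\sqrt3),\qquad \alpha_*=\frac2{r_*}-1\in(0,1). \tag{1.2}
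$$
Theorem 4.4 shows that if $\alpha>\alpha_*$, then (1.1) has smooth, nondegenerate solutions with compactly supported data such that
$$
|\psi_t(t,0)|\sim C\,(T-t)^{-2(1-1/r)}\qquad\text{as }t\nearrow T .
$$
The exponent $r$ belongs to a sequence converging to $r_*$. The data can be arbitrarily small in $H^1\times L^2$.

The threshold $\alpha_*$ decreases with $B/A$ and is below $0.26$ for $B/A\ge5$. An Abel kernel models attenuation proportional to the power $2-\alpha$ of the frequency. The theorem therefore covers the range commonly used for soft tissue, namely $B/A\ge 5$ and powers in $(1,1.5]$.

The profiles are constructed in Theorem 3.1. Its key step, Proposition 3.2, replaces the usual study of high-order Taylor coefficients by a positivity property in the complex plane.

### Organization of the paper

Section 2 states the kernel assumptions and the local theory. Section 3 constructs the profiles. Section 4 proves the energy estimates, treats the linearized problem, and establishes blow-up.

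### Notational conventions

We write $*$ for convolution on $(0,t)$, $g_\alpha=t^{\alpha-1}/\Gamma(\alpha)$, $g_0=\delta_0$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants in $\lesssim$ and $\approx$ never depend on $T$. A radial vector field is one of the form $f(|x|)x$.

## 2. Modeling and relevant classes of kernels

Put $\phi=c^2t-2kc^2\psi$, $w=\phi_t=c^2(1-2k\psi_t)$, and $v=\nabla\phi$. Then (1.1) becomes
$$
w_t=w\operatorname{div}v+a\,v\cdot\nabla w+\mathfrak K*\Delta w,\qquad v_t=\nabla w, \tag{2.1}
$$
and nondegeneracy means $w>0$.

### Assumptions on the memory kernel

> There are $\alpha\in(0,1]$ and $c_{\mathfrak K}>0$ such that, for $t\in(0,1)$ and $f\in C[0,1]$,
> $$|\mathfrak K(t)|\lesssim t^{\alpha-1}, \tag{A1}$$
> $$\int_0^t f\,(\mathfrak K*f)\,dt'\ge c_{\mathfrak K}\,\big(g_{1-\alpha}*|\mathfrak K*f|^2\big)(t). \tag{A2}$$

### Verifying the assumptions for relevant classes of kernels

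The Abel and Mittag-Leffler kernels of [13] are positive multiples of $g_\alpha$ and of $t^{\alpha-1}E_{\alpha',\alpha}(-(t/\tau)^{\alpha'})$, with $\alpha,\alpha'\in(0,1]$. They satisfy (A1).

The reciprocal of their Laplace transform is $c_1z^\alpha+c_2z^{\alpha-\alpha'}$, with $c_1>0$ and $c_2\ge0$. For smooth $f$ vanishing near zero, $\Xi=\mathfrak K*f$ thus satisfies $f=c_1\mathrm D_t^\alpha\Xi+c_2\mathrm D_t^{\alpha-\alpha'}\Xi$. Multiply by $\Xi$ and integrate. The second term is nonnegative because $|\alpha-\alpha'|<1$. For the first, use Alikhanov's inequality $\Xi\,\mathrm D_t^\alpha\Xi\ge\frac12\mathrm D_t^\alpha\Xi^2$ [1]. This gives (A2), and general $f$ follow by approximation.

**Lemma 2.1.** *Let $T<1$, and let $\omega,\rho$ be positive functions on $[0,T)$ with $\rho\gtrsim T-t$ and $-\omega'\gtrsim\omega/\rho$. Then*
$$
\int_0^t\omega f\,(\mathfrak K*f)\,dt'\gtrsim\int_0^t\omega\rho^{-\alpha}|\mathfrak K*f|^2\,dt'.
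$$

*Proof.* Let $I(t)$ be the left-hand side of (A2). The weighted integral equals $\omega(t)I(t)+\int_0^t(-\omega')I$. If $\alpha=1$, insert (A2) in the second term. If $\alpha<1$, insert it in both and use $g_{1-\alpha}(t''-t')\ge g_{1-\alpha}(T-t')\gtrsim\rho(t')^{-\alpha}$ for $t'<t''<T$. ∎

**Lemma 2.2.** *Suppose $(w-c^2,v)(0)\in H^m$ for all $m$ and $\inf w(0)>0$. Then (2.1) has a unique solution with $w>0$ and $(w-c^2,v)\in C^1([0,T_{\max});H^m)$ for all $m$, where $T_{\max}\le1$. It depends continuously on the data on compact time intervals. If $T_{\max}<1$, then $\|(w,v)\|_{W^{2,\infty}}+\|1/w\|_{L^\infty}$ is unbounded on $[0,T_{\max})$.*

*Proof.* Without memory, (2.1) is symmetric hyperbolic, with energies $\int|\partial^\beta (w-c^2)|^2+w|\partial^\beta v|^2$. The memory term commutes with derivatives and mollifiers. By (A2), its contribution to each time-integrated energy identity is nonpositive. It also enters $\|w_t\|_{L^\infty}$, through at most $C\sup_{t'\le t}\|\Delta w(t')\|_{L^\infty}$.

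The usual mollification argument [16, Ch. 2] therefore gives existence for a time determined by the $H^4$ norm and $\inf w$. It bounds all $H^m$ norms as long as the stated quantity is bounded. To restart at $t_0$, treat $\int_0^{t_0}\mathfrak K(t-t')\Delta w\,dt'$ as a source, which is bounded in every $H^m$. The $L^2$ estimate for differences and interpolation give uniqueness and continuous dependence. ∎

## 3. Analysis of the self-similar profiles

For $r\in(1,r_*)$, set
$$
\lambda=1/r,\qquad s=T-t,\qquad z=x/s^\lambda,\qquad \xi=\log|z|.
$$
Primes on functions of $\xi$ denote $d/d\xi$. The fields
$$
\bar v=\lambda\,\frac{x}{s}\,X(\xi),\qquad \bar w=\lambda^2\,\frac{|x|^2}{s^2}\,Y(\xi)
$$
solve (2.1) with $\mathfrak K=0$ if
$$
X'+rX=pY,\qquad Dp=(3-r)X-2(r-1), \tag{3.1}
$$
where $p=2+Y'/Y$ and $D=1-aX-Y$.

**Theorem 3.1.** *For every $a>0$ there is a sequence $r_n\to r_*$ in $(1,r_*)$ such that, for $r=r_n$, system (3.1) has a solution on $\mathbb R$ with the following properties.*

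1. *The fields $\bar w,\bar v$ are smooth on $\mathbb R^3$ for $t<T$. With $L=s^\lambda+|x|$, they satisfy $\bar w\approx L^{2-2r}$, $|\nabla^i\bar w|\lesssim L^{2-2r-i}$, and $|\nabla^i\bar v|\lesssim L^{1-r-i}$.*
2. *$D$ has the sign of $\xi$, and $\beta:=-Y'/Y>0$.*
3. *For $\xi\le0$, we have $X>0$ and $aX'<\beta(1-aX)$.*
4. *As $\xi\to-\infty$, $aX$ has a limit less than $1$, and $X',\,p\sqrt Y\to0$. As $\xi\to\infty$, the functions $X,X',\sqrt Y,Y'/\sqrt Y$ are $O(e^{-r\xi})$.*

### 3.1. Reduction to a scalar equation

Define
$$
\begin{gathered}
b=\frac a{3-r},\qquad \mu_0=1+2b,\qquad N=3+2a,\qquad d=1+(2-r)b,\\
Y_*=1-2(r-1)b,\qquad Q_\infty=\frac{2r}{Y_*},\qquad u_1=\frac{NY_*}{r^2}.
\end{gathered}
$$
Then $N-2d=\mu_0$ and $N-r=(3-r)\mu_0$. The number $u_1$ decreases with $r$ and equals $1$ at $r_*$. Hence $u_1>1$, $0<Y_*<1$, and $Q_\infty>2$.

Given a positive function $Q(u)$, define $u(\xi)$, $Y$, and $X$ by
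$$
u'=\frac{\mu_0uQ}{1+bQ},\quad u(0)=1,\qquad Y=\frac{Y_*}{u},\qquad (3-r)X=2(r-1)+\frac{Y(u-1)(2-Q)}{\mu_0}. \tag{3.2}
$$
It follows that
$$
p=\frac{2-Q}{1+bQ},\qquad D=\frac{Y(u-1)(1+bQ)}{\mu_0},\qquad (3-r)X'=\frac{YQ\,[2-Q+u(1-u)Q_u]}{1+bQ}. \tag{3.3}
$$
The second equation in (3.1) now holds identically. The first becomes the case $\mu=\mu_0$ of
$$
\mu\,u(1-u)\,QQ_u=P_0(Q)-uP_\infty(Q), \tag{3.4}
$$
where
$$
P_0(Q)=(2-Q)(N-dQ),\qquad P_\infty(Q)=r(1+bQ)(Q_\infty-Q).
$$
We will use $\mu\ge\mu_0$ as a homotopy parameter.

The ratio $H=P_0/P_\infty$ decreases strictly on $(-1/b,2]$ from $\infty$ to $0$, and $H(0)=u_1$. The quadratic $P_1=P_0-P_\infty$ has leading coefficient $\mu_0$ and roots $0<q<2<\tilde q$. Note that $H(q)=1$, and that $q\to0$ as $r\to r_*$.

We use the Briot–Bouquet theorem [11, Ch. 12]. If $f$ is holomorphic, $f(0,Q_0)=0$, and $f_Q(0,Q_0)$ is not a positive integer, then $\sigma Q_\sigma=f(\sigma,Q)$ has a unique holomorphic solution with $Q(0)=Q_0$. If $f_Q(0,Q_0)<0$, no other solution tends to $Q_0$ as $\sigma\searrow0$, since differences of solutions grow.

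**The inner solution.** At $(u,Q)=(0,2)$ the exponent $f_Q$ is $-\mu_0/(2\mu)$. Let $Q_{\rm in}$ be the holomorphic solution there for $\mu=\mu_0$. Its first Taylor coefficient gives $H(Q_{\rm in})=u/3+O(u^2)$.

At a zero of $u-H(Q)$ we have $Q_u=0$, so $u-H(Q)$ has derivative $1$. Hence $H(Q_{\rm in})<u$ on $(0,1)$, and $Q_{\rm in}$ decreases and stays above $q$. Its limit at $u=1$ must be a root of $P_1$, so it equals $q$.

**The separatrix.** The point $(u_1,0)$ is a saddle of the planar vector field associated with (3.4). Let $Q^\mu=S(u_1-u)+\cdots$ be the holomorphic separatrix with $S>0$. Substitution gives
$$
\mu u_1(u_1-1)S^2=P_\infty(0)\big(1-|H'(0)|S\big),\qquad\text{so}\qquad S<1/|H'(0)|. \tag{3.5}
$$
By the same crossing argument, $u-H(Q^\mu)$ has the sign of $u-u_1$. Thus $Q^\mu$ exists on $(1,\infty)$ and decreases from $q$ to $-1/b$.

### 3.2. The separatrix in the complex plane

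Let $\Pi=\{\operatorname{Im}u<0\}$ and $Q_{\rm sep}=Q^{\mu_0}$. We take $r$ so close to $r_*$ that
$$
(2u_1-1)^2\,\frac{P_\infty(2)}{\mu_0|H'(0)|}<8. \tag{3.6}
$$
This is possible. At $r=r_*$ we have $P_\infty(2)/\mu_0=2(N-r)<4\mu_0$, while $8|H'(0)|=4\mu_0+4(2d-r)/N>4\mu_0$.

**Proposition 3.2.** *Under (3.6), $Q_{\rm sep}$ continues holomorphically to $\Pi$ and across $(0,1)$. It has positive imaginary part on $\Pi\cup(0,1)$ and tends to $q$ as $u\to1$ in $\overline\Pi$.*

*Proof.* Call $\mu\ge\mu_0$ *good* if $Q^\mu$ continues to $\Pi$ with positive imaginary part. Such functions form a normal family, and the germ at $u_1$ depends continuously on $\mu$. The good set is therefore closed. We show that it is open and nonempty.

*Step 1: Trapping regions.* Consider rays approaching $u=0,1,\infty$, parametrized by $\tau=-\log|u|$, $-\log|u-1|$, and $\log|u|$, respectively. Along them, (3.4) reads
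$$
\mu\dot Q=\frac{P(Q)+O\big(e^{-\tau}(1+|Q|^2)\big)}{Q},\qquad P=-P_0,\ P_1,\ P_\infty .
$$
Write $Q=he^{i\theta}$ and omit the error. Then
$$
\mu h^2\dot\theta=-\sin\theta\,\big(2P(0)\cos\theta+P'(0)h\big),\qquad \mu h\dot h=\operatorname{Re}\big(e^{-2i\theta}P(Q)\big).
$$
Suppose that $P(0)>0$ and that the first positive root $h_0$ of $P$ is simple. Then $2P(0)+P'(0)h>0$ on $[0,h_0]$, because its value at $h_0$ is $-h_0P'(h_0)$. For $h_1$ slightly above $h_0$ and small $\theta_0$, the field therefore points strictly into
$$
\Sigma[P]=\{0<h\le h_1,\ |\theta|\le\theta_0\},
$$
and $\dot h>0$ near the vertex.

Put $\Sigma_1=\Sigma[P_1]$ and $\Sigma_\infty=-\Sigma[P_\infty(-\,\cdot)]$. Obtain $\Sigma_0$ from a large closed punctured disc by removing the interior of $\Sigma[P_0]$ and the sector $|\theta-\pi|<\theta_0$. Since $P_0'(0)<0$ and $d>0$, the field for $P=-P_0$ points strictly into $\Sigma_0$. Near the vertex of $\Sigma_0$, the quantity $|\operatorname{Im}Q|$ increases.

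The interiors of $\Sigma_0,\Sigma_1,\Sigma_\infty$ contain $N/d$, $q$, and $-1/b$, respectively. All the strict inequalities survive the error term for $e^{-\tau}\le\varepsilon_0$, where $\varepsilon_0$ does not depend on $\mu$. In that range, a solution that starts in the relevant region stays there and never vanishes.

*Step 2: An open sufficient condition.* For small $\varepsilon\le\varepsilon_0$, let
$$
K_\varepsilon=\overline\Pi\cap\{\varepsilon\le|u|\le1/\varepsilon,\ |u-1|\ge\varepsilon\}.
$$
We say that $\mu$ satisfies (C) if, for some such $\varepsilon$:

- $Q^\mu$ continues to a neighborhood of $K_\varepsilon$ and vanishes only at $u_1$;
- it maps the three boundary semicircles into the interiors of $\Sigma_0,\Sigma_1,\Sigma_\infty$;
- it has positive imaginary part on $K_\varepsilon\cap(-\infty,1)$.

This condition is open in $\mu$, and it implies that $\mu$ is good. Indeed, by Step 1, radial continuation yields a bounded holomorphic function on $\Pi$. On real intervals, $\operatorname{Im}Q$ solves a homogeneous linear equation and so keeps its sign. Thus $\operatorname{Im}Q\ge0$ on $\mathbb R\setminus\{0,1\}$, and the maximum principle for bounded harmonic functions applies.

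*Step 3: Large $\mu$ satisfy (C).* Set $Q=\mu^{-1/2}\hat Q$. The resulting equation is regular in the parameter $\mu^{-1/2}$, and the saddle persists at $\mu=\infty$. In that limit the separatrix satisfies
$$
\tfrac12\hat Q^2=P_0(0)\log\frac u{u_1}-P_1(0)\log\frac{u-1}{u_1-1}.
$$
The right-hand side is the Schwarz–Christoffel map of $\Pi$ onto the strip $-\pi P_\infty(0)<\operatorname{Im}\zeta<\pi P_1(0)$, slit along $[0,\infty)$. Hence $\operatorname{Im}\hat Q>0$ on $\Pi\cup(-\infty,0)\cup(0,1)$. Moreover, $\arg\hat Q$ tends to $\pi/2$, $0$, and $\pi$ as $u\to0$, $1$, and $\infty$. Fixing a small $\varepsilon$ and then taking $\mu$ large gives (C).

*Step 4: Every good $\mu$ satisfies (C).* Write $Q=Q^\mu$. By (3.4), $Q^2$ is locally Lipschitz up to $\mathbb R\setminus\{0,1\}$. So $Q$ has continuous boundary values and continues analytically wherever they are nonzero. Integrating along semicircles that start on $(1,\infty)$ shows that $Q\to q$ as $u\to1$ and $Q\to-1/b$ as $u\to\infty$, uniformly in $\overline\Pi$.

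On each of $(0,1)$ and $(-\infty,0)$, move toward $u=0$, with $\tau=-\log|u|$. The equation has the form
$$
\mu\dot Q=-A_0(u)/Q+A_1(u)-A_2(u)Q, \tag{3.7}
$$
with real coefficients and $A_0>0$. Its forward flow preserves the open upper half-plane. If the boundary values are real, then $Q_u\le0$ because $\mu$ is good, and so $Q$ moves away from zero. Thus, on each interval, $Q$ has no zero and is either real throughout or has positive imaginary part throughout.

It cannot be real on $(-\infty,0)$. Otherwise $Q\le-1/b$ and the left-hand side of (3.4) is nonpositive. But the right-hand side is positive near $u=0$, since $P_0(Q)\gtrsim1+Q^2$ for $Q\le0$.

Suppose next that $Q$ is real on $(0,1)$. By reflection and removal of the singularity at $1$, $-Q$ is a Pick function that is analytic on $(0,\infty)$. The Nevanlinna representation [8] gives
$$
-Q_u=c_0+\int_{[0,\infty)}\frac{dm(t)}{(u+t)^2},\qquad c_0\ge0,\quad m\ge0.
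$$
So $Q$ is convex. By the Cauchy–Schwarz inequality, for $0<u_2<u_1$,
$$
\Big(\frac{Q(u_2)-Q(u_1)}{u_1-u_2}\Big)^2\le Q_u(u_2)\,Q_u(u_1). \tag{3.8}
$$
If $Q\le2$ on $(0,1)$, its limit at $0$ is a root of $P_0$, hence equals $2$. Then $Q$ is the Briot–Bouquet solution and is real for small negative $u$, which we have excluded.

Therefore $Q(u_2)=2$ for some $u_2\in(0,1)$. At this point, (3.4) and its derivative give
$$
Q_u=-\frac{P_\infty(2)}{2\mu(1-u_2)},\qquad
2\mu u_2(1-u_2)Q_{uu}=Q_u\Big[-\mu_0+u_2\big(2\mu+\tfrac r2Q_\infty+2rb\big)\Big].
$$
Convexity forces $u_2\le1/2$. Now (3.8) and (3.5) yield
$$
8\le\frac{S\,P_\infty(2)\,(u_1-u_2)^2}{\mu(1-u_2)}\le(2u_1-1)^2\frac{P_\infty(2)}{\mu_0|H'(0)|},
$$
contradicting (3.6). Hence $\operatorname{Im}Q>0$ on both intervals.

It remains to locate $Q$ near $u=0$. The point $N/d$ is an attracting equilibrium of the limit of (3.7), so some trajectory in the upper half-plane converges to it as $u\searrow0$. The flow maps are holomorphic self-maps of that half-plane. By the Schwarz–Pick lemma, $Q$ stays within bounded hyperbolic distance of this trajectory, so $Q\to N/d$ as well. Integration along semicircles makes the convergence uniform in $\overline\Pi$. This proves (C).

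By connectedness, $\mu_0$ is good, and Step 4 gives the remaining assertions. ∎

### 3.3. Proof of Theorem 3.1

*Crossing the sonic point.* Let $\mu=\mu_0$ and $\sigma=u-1$. Near $(1,q)$, equation (3.4) has Briot–Bouquet form with exponent
$$
\kappa=(\tilde q-q)/q .
$$
This tends to infinity as $r\to r_*$, and we may assume $\kappa>1$. Every solution tending to $q$ satisfies $Q-q=O(|\sigma|^{1/2})$. The difference $\mathfrak d$ of two such solutions obeys
$$
\sigma\mathfrak d_\sigma=\big(\kappa+O(|\sigma|^{1/2})\big)\mathfrak d .
$$
Consequently $\mathfrak d=\sigma^\kappa(C+o(1))$, with $C\ne0$ unless the solutions coincide. For $Q_{\rm in}$ and $Q_{\rm sep}$ these estimates are locally uniform in $r$. Hence
$$
\mathcal C(r)=\lim_{u\nearrow1}\frac{Q_{\rm in}(u)-Q_{\rm sep}(u)}{|\sigma|^\kappa}
$$
exists and is continuous in $r$, including at integer values of $\kappa$.

On $(0,1)$, the function $Q_{\rm sep}$ and its complex conjugate are distinct solutions. Applying the asymptotics to their difference and using Proposition 3.2 gives $\operatorname{Im}\mathcal C<0$. So $\arg\mathcal C\in(-\pi,0)$ is continuous. For every large integer $n$, the intermediate value theorem provides $r_n$ with
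$$
\pi\kappa+\arg\mathcal C=2\pi n,
$$
and $r_n\to r_*$.

Fix $r=r_n$. Then $2n<\kappa<2n+1$, so there is a solution $Q_{\rm an}$ holomorphic at $u=1$ with $Q_{\rm an}(1)=q$. For some real $C_1,C_2$,
$$
Q_{\rm sep}-Q_{\rm an}=\sigma^\kappa(C_1+o(1))\ \text{ in }\overline\Pi,\qquad
Q_{\rm in}-Q_{\rm an}=|\sigma|^\kappa(C_2+o(1))\ \text{ on }(0,1).
$$
Thus $\mathcal C=C_2-C_1e^{-i\pi\kappa}$, and
$$
|\mathcal C|=\mathcal Ce^{i\pi\kappa}=C_2e^{i\pi\kappa}-C_1 .
$$
It follows that $C_2=0$ and $C_1<0$. In other words, $Q_{\rm in}$ continues analytically through $u=1$, and its continuation $Q$ lies above $Q_{\rm sep}$ for $u>1$.

*Continuation to infinity.* We have $Q>Q_{\rm sep}>0$ on $(1,u_1)$. Also $Q(u_1)>0$, since only the separatrix enters the saddle from this quadrant. For $u>u_1$, (3.4) gives $Q_u>0$ whenever $Q$ is small and positive. So $Q$ is positive and analytic on $[0,\infty)$.

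As $u\to\infty$, it tends to the unique positive root $Q_\infty$ of $P_\infty$. Since $1+bQ_\infty=\mu_0/Y_*$, the linearized rate is $P_\infty'(Q_\infty)/(\mu_0Q_\infty)=-1/2$. Hence $Q-Q_\infty=O(u^{-1/2})$.

*Properties of the profile.* Define $X,Y$ by (3.2). Near $u=0$ we have $u'=2u+O(u^2)$, so $u/|z|^2$ is a positive analytic function of $|z|^2$. Since $X$ is analytic in $u$, the fields are smooth at the origin.

As $u\to\infty$, we have $u'/u=2r+O(u^{-1/2})$, so $u\approx e^{2r\xi}$. Moreover, $X$ is a smooth function of $(Q,1/u)$ that vanishes at $(Q_\infty,0)$. Repeated differentiation shows that $e^{r\xi}X$ and $e^{2r\xi}Y$ are bounded with all derivatives for $\xi\ge0$. This proves (1) and the second half of (4).

Property (2) follows from (3.2) and (3.3). For $\xi\le0$ we have $p>0$, so integrating $X'+rX=pY$ from $-\infty$ gives $X>0$. Since $Q_u\le0$ on $[0,1]$, formula (3.3) gives $(D/Y)'>0$ there. This is the inequality in (3).

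Finally, as $\xi\to-\infty$ we have $p=O(u)$, $X'\to0$, and $D/Y\to-1$. By (3.1), $X\to2(r-1)/3$. The inequality $2a(r-1)/3<1$ follows from $Y_*>0$. ∎

## 4. Analysis of the nonlocal Blackstock equation

Assume $\alpha>\alpha_*$, and fix $r=r_n$ with
$$
\nu:=r(1+\alpha)-2>0 .
$$
Then $\nu\le2r-2<r$. Write $R=|x|$, and identify radial vector fields with their radial components.

### 4.1. Weighted energy estimates

The first lemma provides a multiplier that makes high derivatives decay.

**Lemma 4.1.** *There are smooth functions $\eta(\xi)\approx\langle z\rangle^{-r}$ and $\vartheta(\xi)$ with $(\eta,\vartheta)=(1,0)$ near $\xi=-\infty$ and $\vartheta=0$ for $|z|\ge3/2$, such that the quadratic form*
$$
\mathcal Q=-\eta(W^2+Y\hat V^2)+(2\eta Y+Y')W\hat V+a(X'+\eta X)W^2+\vartheta\,(W^2-aXW\hat V-Y\hat V^2)
$$
*satisfies $\mathcal Q\le-c_0\langle z\rangle^{-r}(W^2+Y\hat V^2)$ for some $c_0>0$.*

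*Proof.* The form is affine in $(\eta,\vartheta)$. By a partition of unity, it suffices to make a choice at each point and near both ends.

By Theorem 3.1(4), the pair $(1,0)$ works near $-\infty$, and $(Me^{-r\xi},0)$ with large $M$ works near $+\infty$. For $\xi>0$, the coefficient of $\eta$ is negative definite because $D>0$. There we take $\vartheta=0$ and $\eta$ large.

Let $\xi\le0$. The form multiplying $\vartheta$ vanishes on the lines $W=m_\pm\hat V$, where $m_\pm$ are the roots of $m^2-aXm-Y$. Since $D\le0$, we have $m_-<0$ and $m_+\ge1$. In coordinates along these two lines, $\vartheta$ can cancel the mixed term of $\mathcal Q$. It is therefore enough to make $\mathcal Q$ negative on the lines, where
$$
\mathcal Q=(m_\pm^2+Y)\big(m_\pm'-\eta(1-m_\pm)\big)\hat V^2,\qquad
m_\pm'=\pm\frac{aX'm_\pm-\beta Y}{m_+-m_-}.
$$
Theorem 3.1(3) and $Y=m_+(m_+-aX)\ge m_+(1-aX)$ give $m_+'<0$. At $\xi=0$ we have $m_+=1$, and any large $\eta$ works.

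For $\xi<0$, a suitable $\eta>0$ exists if $m_-'/(1-m_-)<-m_+'/(m_+-1)$. This is equivalent to
$$
aX'(2Y+aX)<\beta Y(2-aX).
$$
It follows from Theorem 3.1(3), because $(1-aX)(2Y+aX)=Y(2-aX)+aXD$ and $XD<0$. ∎

**The approximate solution.** The function $\bar\phi=(\lambda x\cdot\bar v-s\bar w)/(2\lambda-1)$ satisfies $\bar\phi_t=\bar w$ and $\nabla\bar\phi=\bar v$. Fix $\varrho\in(0,1)$ and a radial cutoff $\chi\in C_c^\infty(B_\varrho)$ with $0\le\chi\le1$, $\chi=1$ on $B_{\varrho/2}$, and $|\nabla\chi|\lesssim1/\varrho$. Set
$$
\phi_*=\chi\bar\phi+(1-\chi)c^2t,\qquad (w_*,v_*)=(\partial_t\phi_*,\nabla\phi_*).
$$
For a radial solution of (2.1), the perturbation $(\tilde w,\tilde v)=(w-w_*,v-v_*)$ solves
$$
\tilde w_t=w\operatorname{div}\tilde v+av\cdot\nabla\tilde w+\tilde w\operatorname{div}v_*+a\tilde v\cdot\nabla w_*+\mathfrak K*\Delta\tilde w+F,\qquad \tilde v_t=\nabla\tilde w. \tag{4.1}
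$$
Here $F$ is $\mathfrak K*\Delta w_*$ plus a cutoff error. That error is supported in $\operatorname{supp}\nabla\chi$ and is bounded with all spatial derivatives.

For $T<1$, introduce the local length and time scales
$$
\Lambda=\frac{(s^{2\lambda}+|x|^2)^{1/2}}{\langle x\rangle},\qquad \rho=\Lambda^r.
$$
The pair $(w_*,v_*)$ obeys the bounds of Theorem 3.1(1) with $\Lambda$ in place of $L$. For $\delta>0$, put $d\mathsf m=\Lambda^{-3-2\delta}dx$ and
$$
n_i^2=\sum_{l\le i}\Big(|\Lambda^{l+2r-2}\nabla^l\tilde w|^2+|\Lambda^{l+r-1}\nabla^l\tilde v|^2\Big),\qquad
\mathcal N_i^2=\int n_i^2\,d\mathsf m,\qquad \mathcal D_i^2=\int\frac{n_i^2}{\rho}\,d\mathsf m .
$$
Sobolev's inequality on balls of radius comparable to $\Lambda$ gives
$$
n_{j-2}\lesssim\Lambda^\delta\mathcal N_j. \tag{4.2}
$$
In particular, $w\approx\Lambda^{2-2r}$ when $\mathcal N_j$ is small.

For $t'\le t$ we have $\rho(t')\gtrsim\rho(t)+t-t'$. Also $\int_0^\infty h^{\alpha-1}(\rho+h)^{-2}dh\approx\rho^{\alpha-2}$. By (A1), as long as $\mathcal N_j\le1$,
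$$
|\nabla^iF|+|\nabla^i\mathfrak K*\Delta w|\lesssim\Lambda^\nu\,\Lambda^{2-2r-i}\rho^{-1},\qquad i\le j-4. \tag{4.3}
$$
For $F$ this holds for all $i$. The gain $\Lambda^\nu$ is where the condition $\alpha>\alpha_*$ enters.

**Proposition 4.2.** *There are an even integer $j_0\ge6$ and a radius $R_0\ge2$ with the following property. For $j=j_0+4$ and each $\delta\in(0,\nu/2]$, there is $\varepsilon>0$ such that every radial solution with $\mathcal N_j\le\varepsilon$ on $[0,t]\subset[0,T)$ satisfies*
$$
\mathcal N_j(t)^2\lesssim\mathcal N_j(0)^2+T^{2\lambda\delta}+\int_0^t\!\!\int_{|z|\le R_0}\frac{n_0^2}{\rho}\,d\mathsf m\,dt'. \tag{4.4}
$$

*Proof. Step 1: The top-order identity.* For now, let $j\ge6$ be any even integer and let $\delta\in(0,2]$. Put
$$
W=\Delta^{j/2}\tilde w,\qquad \Phi=\Delta^{j/2-1}\operatorname{div}\tilde v,\qquad V=\nabla\Phi=\Delta^{j/2}\tilde v,
$$
so that $\Phi_t=W$. For radial $f$,
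$$
\nabla v_*:\nabla^2f=\partial_Rv_*\,\Delta f+O(\Lambda^{-1-r})|\nabla f|.
$$
Applying $\Delta^{j/2}$ to (4.1) therefore gives
$$
\begin{aligned}
W_t={}&w\Delta\Phi+av\cdot\nabla W+j\big(\partial_Rw_*\,V+a\,\partial_Rv_*\,W\big)\\
&+W\operatorname{div}v_*+aV\cdot\nabla w_*+\mathcal R+\mathfrak K*\Delta W+\Delta^{j/2}F.
\end{aligned}
$$
By (4.2), the remainder satisfies $|\mathcal R|\le C_j\Lambda^{2-2r-j}\rho^{-1}(n_{j-1}+\varepsilon n_j)$.

With $\eta,\vartheta$ from Lemma 4.1, define
$$
G=s^\lambda\exp\int_{-\infty}^\xi(1-\eta)\,d\xi',\qquad
\omega=e^{-t}\Big(\frac G{\langle x\rangle}\Big)^{2j+4r-7-2\delta},\qquad \theta=\frac{\lambda\vartheta}{s}.
$$
Then $G/\langle x\rangle\approx\Lambda$, $G_t/G=-\lambda\eta/s$, $\partial_RG/G=(1-\eta)/R$, and $-\omega_t\gtrsim\omega/\rho$. Our energy is
$$
\mathcal E=\int\omega\,(e+j\theta W\Phi)\,dx,\qquad e=\tfrac12(W^2+w|V|^2).
$$
Elliptic regularity and interpolation on balls of radius comparable to $\Lambda$ give
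$$
\begin{gathered}
\mathcal E\lesssim\mathcal N_j^2,\qquad \mathcal N_j^2\le C\mathcal E+C'\mathcal N_0^2,\\
\mathcal D_j^2\lesssim\int\frac{\omega e}{\rho}\,dx+\mathcal D_0^2,\qquad
\mathcal D_{j-1}\le\epsilon\mathcal D_j+C_\epsilon\mathcal D_0\quad(\epsilon>0).
\end{gathered} \tag{4.5}
$$
Differentiate $\mathcal E$. The flux of $e$ is $wWV+\frac a2vW^2$. After integration by parts, the derivative of $W\Phi$ contributes $W^2-w|V|^2-aW\,v\cdot V$, up to terms containing the lower-order factor $\Phi$.

On $B_{\varrho/2}$, replace $(w,v)$ by $(\bar w,\bar v)$. The leading terms proportional to $j$ are then $j\omega$ times
$$
\begin{aligned}
&\frac{G_t}G(W^2+\bar wV^2)-\frac{\partial_RG}G\,(2\bar wWV+a\bar vW^2)\\
&\qquad+\partial_R\bar w\,WV+a\,\partial_R\bar v\,W^2+\theta(W^2-\bar wV^2-a\bar vWV).
\end{aligned}
$$
With $\hat V=\lambda RV/s$, this expression is exactly $(\lambda/s)\mathcal Q$. By Lemma 4.1 it is at most $-c_1e/\rho$, with $c_1>0$ independent of $j$ and $\delta$.

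Apart from $\mathfrak K*\Delta W$ and $\Delta^{j/2}F$, the remaining terms fall into three groups.

- Terms bounded by $C\omega e/\rho$, with $C$ independent of $j$ and $\delta$. They come from the other first derivatives of the profile and from the part $4r-7-2\delta$ of the exponent.
- Terms containing $\mathcal R$, $\Phi$, or a difference between $(w,v)$ and $(w_*,v_*)$. Their integrals are at most $C_j\mathcal D_j(\mathcal D_{j-1}+\varepsilon\mathcal D_j)$.
- Terms from $\nabla\langle x\rangle$, from the region $|x|\ge\varrho/2$, and from the memory part of $w_t$. By (4.3), their integrals are at most $C_j\int\Lambda^\nu\rho^{-1}n_j^2\,d\mathsf m$.

Choose $j_0$ so that the first group is absorbed for $j\ge j_0$. For such $j$ and small $\varepsilon$, (4.5) yields
$$
\frac{d\mathcal E}{dt}+c_2\mathcal D_j^2\le C\mathcal D_0^2+C\int\frac{\Lambda^\nu n_j^2}{\rho}\,d\mathsf m+\int\omega(W+j\theta\Phi)\big(\mathfrak K*\Delta W+\Delta^{j/2}F\big)\,dx. \tag{4.6}
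$$

*Step 2: Memory and source.* Now take $j=j_0+4$ and $\delta\le\nu/2$. With $\Xi=\mathfrak K*\nabla W$, the memory term in (4.6) equals
$$
-\int\omega\nabla W\cdot\Xi\,dx-\int\big(W\nabla\omega+j\nabla(\omega\theta\Phi)\big)\cdot\Xi\,dx.
$$
Apply Lemma 2.1 at each $x$. The time integral of the first term is at most $-c_3\iint\omega\rho^{-\alpha}|\Xi|^2$.

The bracket in the second term is $O(\omega\Lambda^{1-2r-j}n_j)$. Since $\rho^\alpha\Lambda^{-2}=\Lambda^\nu/\rho$, Young's inequality absorbs this term at the cost of $C\iint\Lambda^\nu\rho^{-1}n_j^2\,d\mathsf m\,dt'$. In turn,
$$
\int\Lambda^\nu\rho^{-1}n_j^2\,d\mathsf m\le\epsilon\mathcal D_j^2+C_\epsilon\mathcal N_j^2 .
$$
By (4.3), the source term is at most
$$
\epsilon\mathcal D_j^2+C_\epsilon\int_{B_1}\Lambda^{2\nu}\rho^{-1}d\mathsf m\le\epsilon\mathcal D_j^2+C_\epsilon s^{2\lambda\delta-1}.
$$
Integrating (4.6) in time gives
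$$
\mathcal N_j(t)^2\lesssim\mathcal N_j(0)^2+\mathcal N_0(t)^2+T^{2\lambda\delta}+\int_0^t(\mathcal D_0^2+\mathcal N_j^2)\,dt'. \tag{4.7}
$$

*Step 3: The lowest order.* The density $e_0=\frac12(\tilde w^2+w|\tilde v|^2)$ satisfies
$$
\partial_te_0=\operatorname{div}\big(w\tilde w\tilde v+\tfrac a2v\tilde w^2\big)+O(e_0/\rho)+\tilde w\,(\mathfrak K*\Delta\tilde w+F).
$$
Multiply by $\omega_0=\Lambda^{4r-7-2\delta}(1+M\langle z\rangle^{-r})$. We have $|\nabla\omega_0|\lesssim\omega_0/\Lambda$ and $|\Lambda_t|\lesssim\Lambda/\rho$, uniformly in $M$ and $\delta$.

Take $R_0\ge2$ with $MR_0^{-r}\le1$. On $\{|z|\ge R_0,\ |x|\le1\}$,
$$
\partial_t\log\big(1+M\langle z\rangle^{-r}\big)\le-\frac M{8\rho}.
$$
For a large $M$ independent of $\delta$, this dominates all the $O(e_0/\rho)$ terms there. This fixes $R_0$.

On $B_1$, estimate $\mathfrak K*\Delta\tilde w+F$ by (4.3), as in Step 2. Outside $B_1$ we have $\rho\approx1$, $F=0$, and $\|\mathfrak K*\Delta\tilde w\|_{L^2(|x|>1)}\lesssim1$. Since $T\le T^{2\lambda\delta}$, we obtain
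$$
\mathcal N_0(t)^2+\int_0^t\mathcal D_0^2\,dt'\lesssim\mathcal N_0(0)^2+T^{2\lambda\delta}+\int_0^t\mathcal N_0^2\,dt'+\int_0^t\!\!\int_{|z|\le R_0}\frac{n_0^2}{\rho}\,d\mathsf m\,dt'.
$$
Together with (4.7) and Gronwall's inequality, this proves (4.4). ∎

### 4.2. The linearized inviscid problem

Set $\tau=\log(T/s)$ and
$$
U(\tau,z)=\big(s^{2-2\lambda}\tilde w,\ s^{1-\lambda}\tilde v\big)(t,s^\lambda z).
$$
In these variables, the linearization of the inviscid system at $(\bar w,\bar v)$ is an autonomous equation $U_\tau=\mathcal LU$. Let $\mathcal H$ be the space of radial pairs in $H^{j_0}(B_{R_0})$.

**Proposition 4.3.** *This equation defines a strongly continuous semigroup $e^{\tau\mathcal L}$ on $\mathcal H$, without boundary conditions. The essential spectral radius of $e^{\mathcal L}$ is at most $e^{-1}$.*

*Proof.* Through the moving sphere $|z|=R_0$, the energy gained per unit area is a positive multiple of
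$$
-(1-aX)W^2+2YW\hat V-Y\hat V^2 .
$$
This is nonpositive because $D>0$ there. The same holds at order zero. Solutions in $|z|\le R_0$ are therefore determined by their initial data and satisfy $\|U(\tau)\|_{L^2}\le Ce^{C\tau}\|U(0)\|_{L^2}$. They are obtained by extending the data and coefficients and solving a linear symmetric hyperbolic system on $\mathbb R^3$. This gives the semigroup.

Repeat Step 1 of Proposition 4.2 on $|z|\le R_0$, with $j=j_0$, $\delta=r$, and the weight $G^{2j+4r-7-2\delta}$. The boundary flux has the good sign, and $\theta$ vanishes near the boundary. The estimates (4.5) hold on the ball for radial functions, because near the boundary the Laplacian is an ordinary differential operator. The last two terms of (4.6) are absent.

Since now $\mathcal N_{j_0}\approx s^{-1}\|U\|_{\mathcal H}$, we obtain
$$
\|U(\tau)\|_{\mathcal H}\le Ce^{-\tau}\|U(0)\|_{\mathcal H}+C_\tau\|U(0)\|_{L^2},
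$$
with $C$ independent of $\tau$.

Hennion's theorem [10] states the following. If $\|A^nf\|\le a_n\|f\|+b_n|f|$ for a bounded operator $A$, and the unit ball of $\|\cdot\|$ is precompact for $|\cdot|$, then the essential spectral radius of $A$ is at most $\liminf a_n^{1/n}$. Rellich's theorem completes the proof. ∎

### 4.3. Finite-time implosion

**Theorem 4.4.** *Let $k\ell>0$, and let $\mathfrak K$ satisfy (A1) and (A2) with $\alpha>\alpha_*$. Fix $r=r_n$ from Theorem 3.1 with $r(1+\alpha)>2$, and fix $\varrho\in(0,1)$.*

*There is $\delta>0$ such that, for every sufficiently small $T>0$, there are radial data $\psi_0,\psi_1\in C_c^\infty(B_\varrho)$ whose solution of (1.1) belongs to $C^2([0,T);H^m(\mathbb R^3))$ for all $m$ and has the following properties.*

1. *The equation does not degenerate: $\inf_{[0,T)\times\mathbb R^3}(1-2k\psi_t)>0$.*
2. *On $B_{\varrho/2}$, with $L=(T-t)^{1/r}+|x|$,*
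$$
|c^2(1-2k\psi_t)-\bar w|\lesssim L^{2-2r+\delta},\qquad |2kc^2\nabla\psi+\bar v|\lesssim L^{1-r+\delta}.
$$
*In particular, as $t\nearrow T$,*
$$
|\psi_t(t,0)|\sim C(T-t)^{-2(1-1/r)},\qquad \|\nabla\psi(t)\|_{L^\infty}\approx(T-t)^{-(1-1/r)},
$$
*with $C>0$.*
3. *The functions $\psi_t$ and $\nabla\psi$ remain bounded outside every neighborhood of the origin.*
4. *$\|\psi_0\|_{H^1}+\|\psi_1\|_{L^2}\le C\varrho^{7/2-2r}$, with $C$ independent of $\varrho$.*

### Discussion of the statement

- The strength of the damping is arbitrary. The constants in (A1) and (A2) affect how small $T$ must be, but not the range of $\alpha$.
- Since $r<\sqrt3<7/4$, the data can be arbitrarily small in the energy norm. That norm alone therefore gives no lower bound on the lifespan.
- Bounded Mittag-Leffler kernels, including the exponential one, have $\alpha=1$ and are covered for every $B/A>0$.

*Proof of Theorem 4.4.* By Proposition 4.3, we can choose $\delta\in(0,\nu/2]$ so that $e^{\mathcal L}$ has no spectrum of modulus $e^{-\lambda\delta}$. Let $\mathsf P$ be the finite-rank Riesz projection for the spectrum outside that circle. For some $\gamma\in(0,\lambda\delta/2)$,
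$$
\|e^{\tau(\mathcal L+\lambda\delta)}(1-\mathsf P)\|\lesssim e^{-2\gamma\tau}.
$$
On $\mathsf P\mathcal H$, choose an inner product such that $\langle(\mathcal L+\lambda\delta)\zeta,\zeta\rangle\ge0$, and let $|\cdot|$ be its norm. By density, there is a linear map $E$ from $\mathsf P\mathcal H$ to radial pairs in $C_c^\infty(\mathbb R^3)$ with $\mathsf P(E\zeta|_{B_{R_0}})=\zeta$.

Put $Z=s^{-\lambda\delta}U$ and $\varkappa=T^{\lambda\delta/2}$. For $|\zeta|\le\varkappa$, solve (2.1) with the perturbation determined by $Z(0)=E\zeta$. Then $\mathcal N_j(0)\lesssim\varkappa$, where $j=j_0+4$. Consider the maximal interval on which
$$
\mathcal N_j\le\varepsilon,\qquad |\mathsf PZ(\tau)|\le\varkappa e^{-\gamma\tau}. \tag{4.8}
$$
By (4.2) and Lemma 2.2, the solution cannot break down before time $T$ while (4.8) holds.

For small $T$, the region $|z|\le R_0$ lies in $B_{\varrho/2}$. There,
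$$
Z_\tau=(\mathcal L+\lambda\delta)Z+\mathcal G,\qquad
\mathcal G=s^{3-2\lambda-\lambda\delta}\big(\tilde w\operatorname{div}\tilde v+a\tilde v\cdot\nabla\tilde w+\mathfrak K*\Delta w,\ 0\big).
$$
Estimates (4.2) and (4.3) give
$$
\|\mathcal G\|_{\mathcal H}\lesssim s^{-\lambda\delta}\big(s^{2\lambda\delta}+s^{\lambda\nu}\big)\lesssim\varkappa^2e^{-\lambda\delta\tau}.
$$
Duhamel's formula for $(1-\mathsf P)Z$, together with (4.8), yields $\|Z(\tau)\|_{\mathcal H}\lesssim\varkappa e^{-\gamma\tau}$.

The last term of (4.4) is comparable to $\int\|Z\|_{L^2(B_{R_0})}^2d\tau$, so it is $O(\varkappa^2)$. Thus $\mathcal N_j\lesssim\varkappa$, and $\mathcal N_j\le\varepsilon/2$ for small $T$.

Only the second inequality in (4.8) can therefore fail. Whenever equality holds in it,
$$
\frac d{d\tau}\big|e^{\gamma\tau}\mathsf PZ\big|^2\ge2\gamma\varkappa^2-C\varkappa^3>0,
$$
so the exit is transversal.

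Suppose that every $\zeta$ exits at a finite time $\tau(\zeta)$. Transversality and Lemma 2.2 make $\tau(\zeta)$ continuous, and it vanishes on $|\zeta|=\varkappa$. Then $\zeta\mapsto e^{\gamma\tau(\zeta)}\mathsf PZ(\tau(\zeta))$ retracts the ball $|\zeta|\le\varkappa$ onto its boundary, contradicting Brouwer's theorem. Hence (4.8) holds on $[0,T)$ for some $\zeta$. If $\mathsf P=0$, take $\zeta=0$.

The radial field $\tilde v(0)$ is the gradient of a radial function $f\in C_c^\infty(B_\varrho)$. Set
$$
\phi=\phi_*(0)+f+\int_0^tw\,dt',\qquad \psi=\frac{c^2t-\phi}{2kc^2}.
$$
Then $\psi$ solves (1.1), and assertions (1)–(3) follow from (4.2) and Theorem 3.1(1).

For $T$ small relative to $\varrho$, the data satisfy $|\psi_1|\lesssim|x|^{2-2r}$ and $|\nabla\psi_0|\lesssim|x|^{1-r}$ on $B_\varrho$, with constants independent of $\varrho$. Integration and Poincaré's inequality give (4). ∎

## Discussion

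In three dimensions, the nonlocal Blackstock equation can form a singularity without degenerating. The mechanism is geometric focusing. At the length scale $s^{1/r}$ of the implosion, the ratio of damping to inertia is $s^{1+\alpha-2/r}$, which tends to zero. The solution thus leaves the weakly nonlinear regime in which the model is derived.

The theorem concerns specially chosen radial data on the whole space. It does not assert stability of the blow-up or treat the Dirichlet problem. The exponent $r_*$ is the endpoint at which the sonic node merges with a saddle, and we do not claim that $\alpha_*$ is the optimal threshold for blow-up. The range $\alpha\le\alpha_*$, including strong damping, and the nonlocal Kuznetsov equation are not covered.
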